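\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand\geh{\mathfrak{g}}
\newcommand\et[1]{\tilde{e}_{#1}}
\newcommand\ft[1]{\tilde{f}_{#1}}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\ot{\otimes}
\newcommand\Path{\mathcal{P}}
\newcommand\pb{\boldsymbol{p}}
\newcommand\bb{\boldsymbol{b}}
\newcommand\Pcl{P_{cl}}
\newcommand\veps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\Z{\mathbb{Z}}
\newcommand\simarrow{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\wtb}{\mathbf{wt}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of the tensor product theorem]
{A Short Proof of the Tensor Product Theorem\\ for Perfect Crystals}
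\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okado, Schilling and Shimozono realized a tensor product of highest weight
crystals of a quantum affine algebra as a set of paths in a tensor product of
perfect crystals. We give a short proof of their theorem. The highest weight
factors are attached one at a time on the right, and the grading by the null
root is obtained from a single local identity on a connected crystal. No
value of an energy function or of a combinatorial $R$-matrix has to be
computed. As a consequence, their hypothesis on Dynkin diagram automorphisms
and $R$-matrices can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Kang, Kashiwara, Misra, Miwa, Nakashima and Nakayashiki \cite{KMN1} showed
that a perfect crystal $B$ of level $l$ encodes every highest weight crystal
$B(\la)$ of level $l$ of a quantum affine algebra $U_q(\geh)$. The elements of
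$B(\la)$ become semi-infinite words in $B$, called paths, and the coefficient
of the null root $\delta$ in the weight becomes a sum of local energies.
Okado, Schilling and Shimozono \cite{OSS} extended this to tensor products.

Our aim is a short proof of their theorem, under weaker hypotheses.

Suppose $\rank\geh>2$. Take perfect crystals $B_1,\dots,B_m$ with levels
$l_1\ge\dots\ge l_m$, and dominant weights $\la_r$ of level $l_r-l_{r+1}$,
where $l_{m+1}=0$. The theorem \cite[Theorem 4.13]{OSS} asserts that, for an
explicit reference path, there is an isomorphism
\begin{equation}\label{eq:intro}
\Path(\pb^{(\la_1,\dots,\la_m)},B_1\ot\cdots\ot B_m)\simeq
B(\la_1)\ot\cdots\ot B(\la_m)
\end{equation}
which preserves weights, including the coefficient of $\delta$. Two
assumptions are made there. Assumption (A1) places each $B_r$ in a suitable
coherent family. Assumption (A2) requires certain Dynkin diagram automorphisms
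to act on the $B_r$ and to describe the combinatorial $R$-matrices on minimal
elements. We prove \eqref{eq:intro} from (A1) alone (Theorem \ref{th:main}).

The interest of \eqref{eq:intro} is that it relates one dimensional sums, and
through the conjectures of \cite{HKOTT} fermionic formulas, to branching
functions. Cases with $m=2$ were obtained earlier for $A^{(1)}_1$ in
\cite{HKMW} and for $A^{(1)}_n$ in \cite{HKKOT}. Later Naoi \cite{Naoi},
building on \cite{ST}, proved a related graded isomorphism between finite
tensor products of perfect Kirillov--Reshetikhin crystals of nonexceptional
type and unions of Demazure crystals. That work also uses the action of Dynkin
diagram automorphisms.

Like \cite{OSS}, we start from the isomorphisms of \cite{KMN1} and of Kang and
Kashiwara \cite{KK}, which move one highest weight crystal past one perfect
crystal. The idea of iterating them is found in \cite{HKKOT}; see also
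\cite[Section 3.2]{HKMW}. These isomorphisms disregard $\delta$, and the
difficulty is to recover it. If $m=1$ it is enough to follow the action of
$\et{0}$, because $B(\la_1)$ is connected \cite{KMN1}. In general the right
side of \eqref{eq:intro} is disconnected, and this argument leaves an unknown
constant on each component. In \cite{OSS} the constants are found by computing
the energies of the highest weight paths. This takes (A2), the theory of the
intrinsic energy $D_B$, and a series of lemmas on minimal elements.

We follow $\et{0}$ on a different crystal, which is connected. Instead of
splitting off $B(\la_1)$, as in \cite{HKKOT,OSS}, we split off $B(\la_m)$. Let
$B=B_1\ot\cdots\ot B_m$, and let $A$ be obtained from $B$ by lowering all the
levels by $l_m$. Moving an element $v_0\in B(\la_m)$ leftwards through a path
in $A$ turns it into a path in $B$, while $v_0$ passes through states
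$v_1,v_2,\dots$. Connectedness of the crystals $A\ot A\ot B(\mu)$ forces the
$j$-th normalized local energy to change by
\[
d(v_{j-1})-2d(v_j)+d(v_{j+1}),
\]
where $d$ is the degree. Multiplied by $j$ and summed, these changes telescope
to $d(v_0)$, and \eqref{eq:intro} follows by induction on $m$. We also prove
that $v_j$ is eventually a highest weight element; the corresponding fact is
used in \cite{OSS} without a separate argument.

Sections \ref{sec:crystal} and \ref{sec:paths} collect the background on
crystals and paths. The proof is in Section \ref{sec:main}. It quotes no
result of \cite{OSS}.

\section{Crystals}\label{sec:crystal}

\subsection{Notation}
Throughout, $\geh$ is an affine Lie algebra with $\rank\geh>2$. Its simple
roots and fundamental weights are $\alpha_i$ and $\La_i$ $(i\in I)$, its null
root is $\delta=\sum_i a_i\alpha_i$, and its canonical central element is
$c=\sum_i a_i^\vee h_i$, as in \cite{Kac}. Put $\Pcl=\bigoplus_i\Z\La_i$ and
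$P=\Pcl\oplus\Z a_0^{-1}\delta$. The level of $\la$ is $\langle c,\la\rangle$.
Let $\Pcl^+$ be the set of dominant elements of $\Pcl$, and $(\Pcl^+)_l$ the
set of those of level $l$. We write $\la\ge\mu$ if $\la-\mu\in\Pcl^+$.

For an element $b$ of a crystal, $\veps_i(b)$ and $\vphi_i(b)$ count how often
$\et{i}$ and $\ft{i}$ can be applied to $b$. With
$\veps(b)=\sum_i\veps_i(b)\La_i$ and $\vphi(b)=\sum_i\vphi_i(b)\La_i$, the
classical weight of $b$ is $\wt b=\vphi(b)-\veps(b)\in\Pcl$. Isomorphisms are
isomorphisms of $\Pcl$-weighted crystals unless we say otherwise.

On $b\ot b'$ the operator $\et{i}$ acts on $b$ if $\vphi_i(b)\ge\veps_i(b')$,
and $\ft{i}$ acts on $b$ if $\vphi_i(b)>\veps_i(b')$. Otherwise they act on
$b'$. This tensor product is associative, and
\begin{equation}\label{eq:tensor}
\begin{split}
\veps_i(b\ot b')&=\veps_i(b)+\max(0,\veps_i(b')-\vphi_i(b)),\\
\vphi_i(b\ot b')&=\vphi_i(b')+\max(0,\vphi_i(b)-\veps_i(b')).
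\end{split}
\end{equation}

For $\la\in\Pcl^+$ let $B(\la)$ be the crystal of the irreducible module of
highest weight $\la$, with highest weight element $u_\la$. If $v\in B(\la)$
has weight $\wtb v=\la-\sum_i n_i\alpha_i$ in $P$, its \emph{height} is
$\hgt v=\sum_i n_i$ and its \emph{degree} is $d(v)=n_0$. Thus
\begin{equation}\label{eq:wt v}
\wtb v=\wt v-(d(v)/a_0)\delta.
\end{equation}

\subsection{Finite crystals}
As in \cite{OSS}, a \emph{finite crystal} is an object of the category
$\mathcal{C}^{\mathrm{fin}}$ of \cite{HKKOT}. In particular it is the crystal
of a finite-dimensional $U'_q(\geh)$-module, and it is simple in the sense of
\cite{AK}. We use the following standard properties; see
\cite[Lemmas 1.9 and 1.10]{AK} and \cite[Section 2]{HKKOT}.
\begin{itemize}
\item[(F1)] A finite crystal is finite and connected. Its weights have level
$0$, and one of them has multiplicity one.
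\item[(F2)] If $B$ and $B'$ are finite crystals, so is $B\ot B'$.
\item[(F3)] If $B$ and $B'$ are finite crystals, then $B\ot B'\simeq B'\ot B$.
\end{itemize}
The \emph{level} of $B$ is the least value of
$\langle c,\veps(b)\rangle=\langle c,\vphi(b)\rangle$ on $B$, and the elements
attaining it are called \emph{minimal}. The one-element crystal $B^0=B(0)$ is
a finite crystal of level $0$ and a unit for the tensor product.

\subsection{Perfect crystals}
A finite crystal of level $l$ is \emph{perfect} if both $\veps$ and $\vphi$
map its minimal elements bijectively onto $(\Pcl^+)_l$. Let $\{B^l\}_{l\ge1}$
be a coherent family of perfect crystals in the sense of \cite{KKM}, with
$B^l$ of level $l$. We adjoin $B^0$ to every such family. Following
\cite{KK}, we consider families for which there is a linear automorphism
$\sigma$ of $\Pcl$, the \emph{associated automorphism}, such that
\begin{equation}\label{eq:sigma}
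\sigma\vphi(b)=\veps(b)\qquad\text{for all $l$ and all minimal $b\in B^l$.}
\end{equation}
Note that $\sigma$ permutes each $(\Pcl^+)_l$. Coherence will be used only
through the following theorem.

\begin{theorem}[\cite{KMN1,KK}]\label{th:exchange}
Let $\{B^l\}$ be a coherent family satisfying \eqref{eq:sigma}. For $k,l\ge0$
and $\la\in(\Pcl^+)_k$ there is an isomorphism of $\Pcl$-weighted crystals
\begin{equation}\label{eq:exchange}
B^l\ot B(\la)\simarrow B(\sigma\la)\ot B^{l+k}.
\end{equation}
\end{theorem}

The case $k=0$ is trivial, the case $l=0$ is the basic isomorphism of
\cite{KMN1}, and the case $k,l>0$ is \cite[Theorem 5.4]{KK}. We call
\eqref{eq:exchange} an \emph{exchange}.

\subsection{Crystals with core}
Say that $y$ is \emph{reachable} from $x$ if $y=\et{i_n}\cdots\et{i_1}x$ for
some $n\ge0$ and $i_1,\dots,i_n\in I$. Part (1) of the next lemma is the
description of the core of $A\ot B(\la)$ in \cite[Sections 3 and 4]{KK}. We
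include a direct proof.

\begin{lemma}\label{lem:core}
Let $A$ and $B$ be finite crystals and let $\la,\mu\in\Pcl^+$.
\begin{itemize}
\item[(1)] An element of $A\ot B(\la)$ is reachable from all elements if and
only if it lies in $A\ot u_\la$. In particular $A\ot B(\la)$ is connected.
\item[(2)] The only automorphism of $A\ot B(\la)$ is the identity.
\item[(3)] Any isomorphism $A\ot B(\la)\to B(\mu)\ot B$ maps $A\ot u_\la$ into
$u_\mu\ot B$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Give each arrow $x\to\ft{i}x$ of $A$ the positive multiplicity
$a_i^\vee\vphi_i(x)(\veps_i(x)+1)$. At any vertex $x$, the outdegree minus the
indegree is then
\[
\sum_i a_i^\vee\bigl(\vphi_i(x)(\veps_i(x)+1)-(\vphi_i(x)+1)\veps_i(x)\bigr)
=\langle c,\wt x\rangle=0.
\]
So this connected multigraph has an Euler circuit, and any element of $A$ is
reachable from any other. Since $\et{i}(x\ot u_\la)=\et{i}x\ot u_\la$, the set
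of elements reachable from $x\ot u_\la$ is exactly $A\ot u_\la$.

It now suffices to show that from $x\ot v$ with $v\ne u_\la$ one can reach an
element whose second factor has smaller height. Choose $i$ with
$\veps_i(v)>0$ and $y\in A$ with $\vphi_i(y)=0$. Apply to $x\ot v$ a sequence
of raising operators that takes $x$ to $y$ in $A$, followed by $\et{i}$, and
stop as soon as an operator acts on $v$. This happens at the last step if not
before.

(2) By (1) an automorphism preserves $A\ot u_\la$. By (F1) some weight occurs
exactly once in this set. So the automorphism fixes an element of a connected
crystal, and is the identity.

(3) By (1) the image of $x\ot u_\la$ is reachable from an element of
$u_\mu\ot B$, and raising operators do not lead out of $u_\mu\ot B$.
\end{proof}

\section{Paths}\label{sec:paths}

The material of this section is from \cite[Section 4]{KMN1} and
\cite[Section 3]{HKKOT}.

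\subsection{Energy function}
Every finite crystal $B$ has an \emph{energy function}
$H_B\colon B\ot B\to\Z$. It is determined up to an additive constant by the
rule that, whenever $\et{i}(b'\ot b)\ne0$,
\begin{equation}\label{eq:H}
H_B(\et{i}(b'\ot b))-H_B(b'\ot b)=
\begin{cases}
\delta_{i0}&\text{if $\et{i}$ acts on $b'$,}\\
-\delta_{i0}&\text{if $\et{i}$ acts on $b$.}
\end{cases}
\end{equation}

\subsection{Set of paths}
A \emph{reference path} in $B$ is a sequence $\pb=\cdots\ot\pb(2)\ot\pb(1)$ of
minimal elements with $\vphi(\pb(j+1))=\veps(\pb(j))$ for all $j\ge1$. The set
$\Path(\pb,B)$ consists of the sequences $p=\cdots\ot p(2)\ot p(1)$ in $B$
that differ from $\pb$ in finitely many places. Put
\begin{align}
E_j(p)&=H_B(p(j+1)\ot p(j))-H_B(\pb(j+1)\ot\pb(j)),\notag\\
E(p)&=\sum_{j\ge1}jE_j(p),\notag\\
\wt p&=\vphi(\pb(1))+\sum_{j\ge1}(\wt p(j)-\wt\pb(j)),\notag\\
\wtb p&=\wt p-(E(p)/a_0)\delta.\label{eq:wt p}
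\end{align}
Then $\Path(\pb,B)$ is a $P$-weighted crystal with weight $\wtb$; in
particular $\wt p=\vphi(p)-\veps(p)$. Its arrows are read off from the
truncations $p|_L=p(L)\ot\cdots\ot p(1)$. Namely, with the convention
$0|_L=0$,
\begin{equation}\label{eq:trunc}
(\ft{i}p)|_L=\ft{i}(p|_L)\quad\text{and}\quad\vphi(p)=\vphi(p|_L)
\qquad\text{for all large $L$.}
\end{equation}

\section{Tensor product theorem}\label{sec:main}

\subsection{Assumptions}
Let $B_1,\dots,B_m$ be perfect crystals of levels
$l_1\ge\dots\ge l_m\ge l_{m+1}=0$. We make one assumption.
\begin{itemize}
\item[(A1)] For each $r$, the crystal $B_r$ is a member of a coherent family
for which \eqref{eq:sigma} holds.
\end{itemize}
Fix such a family for each $r$, let $\sigma_r$ be its associated automorphism,
and put $\rho_r=\sigma_1\cdots\sigma_r$, with $\rho_0=1$. For the sake of the
induction we allow $B_r=B^0$, and also $m=0$.

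\begin{example}
Assumption (A1) holds for the families of \cite{KKM} in all nonexceptional
types, and for the families $\{B^{k,l}\}_{l\ge1}$ of type $A_n^{(1)}$; see
\cite[Examples 4.4 and 4.5]{OSS}.
\end{example}

The following is \cite[Proposition 4.1]{OSS}, with a shortened form of the
argument given there.

\begin{prop}\label{prop:commute}
The automorphisms $\sigma_1,\dots,\sigma_m$ commute.
\end{prop}

\begin{proof}
Let $\la\in(\Pcl^+)_k$, and let $C_r$ and $C_s$ be the members of level $k$ of
the $r$-th and $s$-th families. By \eqref{eq:exchange} with $l=0$ and (F3),
\[
B(\la)\simeq B(\sigma_r\sigma_s\la)\ot C_r\ot C_s
\simeq B(\sigma_r\sigma_s\la)\ot C_s\ot C_r
\simeq B(\sigma_r^{-1}\sigma_s^{-1}\sigma_r\sigma_s\la).
\]
So the commutator fixes the dominant weights, and these span $\Pcl$.
\end{proof}

\subsection{Lemmas}\label{subsec:lemmas}
The first lemma is all that we need to know about energy.

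\begin{lemma}\label{lem:energy}
Let $A$ and $B$ be finite crystals, and let
\[
\theta\colon A\ot B(\mu)\simarrow B(\mu')\ot B,\qquad
\theta'\colon A\ot B(\mu')\simarrow B(\mu'')\ot B
\]
be isomorphisms. For $a'\ot a\ot v\in A\ot A\ot B(\mu)$ write
\begin{equation}\label{eq:three}
a'\ot a\ot v\ \overset{1\ot\theta}{\longmapsto}\ a'\ot v'\ot b
\ \overset{\theta'\ot1}{\longmapsto}\ v''\ot b'\ot b.
\end{equation}
Then
\[
F=H_B(b'\ot b)-H_A(a'\ot a)-d(v)+2d(v')-d(v'')
\]
does not depend on $a'\ot a\ot v$.
\end{lemma}

\begin{proof}
The crystal $A\ot A\ot B(\mu)$ is connected by (F2) and Lemma
\ref{lem:core}(1). So it suffices to show that $F$ is unchanged when some
$\et{i}$ is applied with nonzero result. For $i\ne0$ none of the five terms
changes.

The operator $\et{0}$ changes exactly one factor in each of the three
expressions in \eqref{eq:three}. For each of the seven letters $y$ occurring
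there, put $[y]=1$ if $y$ changes and $[y]=0$ if not. Since $a\ot v$ changes
exactly when its image $v'\ot b$ does, and likewise for $a'\ot v'$ and
$v''\ot b'$, we have
\[
[b]-[a]=[v]-[v'],\qquad [b']-[a']=[v']-[v''].
\]
By \eqref{eq:H}, and because $\et{0}$ lowers the degree by one, $F$ changes by
\[
([b']-[b])-([a']-[a])+[v]-2[v']+[v'']=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:minimal}
The exchange \eqref{eq:exchange} sends $b\ot u_\la$ to an element of the form
$u_{\sigma\la}\ot b'$. If $b$ is minimal, then so is $b'$, and
$\veps(b')=\veps(b)+\sigma\la$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{lem:core}(3). By \eqref{eq:tensor},
\[
\vphi(b')\le\vphi(u_{\sigma\la}\ot b')=\vphi(b\ot u_\la)=\vphi(b)+\la.
\]
If $b$ is minimal, the right side has level $l+k$, while the left side has
level at least $l+k$. So the two are equal and $b'$ is minimal. Now apply
\eqref{eq:sigma}.
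\end{proof}

From now on fix $\la_r\in(\Pcl^+)_{l_r-l_{r+1}}$ for $1\le r\le m$, and put
$B=B_1\ot\cdots\ot B_m$. If $m\ge1$, let $A_r$ be the member of level
$l_r-l_m$ of the $r$-th family, so that $A_m=B^0$, and put
\[
A=A_1\ot\cdots\ot A_{m-1}=A_1\ot\cdots\ot A_m,\qquad
\mu_j=\rho_m^j\la_m\quad(j\ge0).
\]
Each $\mu_j$ has level $l_m$. Exchanging the highest weight crystal with
$A_m,A_{m-1},\dots,A_1$ in turn gives isomorphisms
\[
\theta_j\colon A\ot B(\mu_{j-1})\simarrow B(\mu_j)\ot B\qquad(j\ge1).
\]
Applying $\theta_1,\dots,\theta_L$ in turn gives
\[
\Theta_L\colon A^{\ot L}\ot B(\la_m)\simarrow B(\mu_L)\ot B^{\ot L}.
\]

\begin{lemma}\label{lem:stable}
If $v\in B(\la_m)$ and $L\ge\hgt v$, then
$\Theta_L(A^{\ot L}\ot v)\subset u_{\mu_L}\ot B^{\ot L}$.
\end{lemma}

\begin{proof}
Let $C=B_1\ot\cdots\ot B_{m-1}$. Performing the $L$ exchanges with $A_m=B^0$
first, we obtain isomorphisms
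\begin{align*}
A^{\ot L}\ot B(\la_m)
&\simarrow A^{\ot L}\ot B(\sigma_m^L\la_m)\ot B_m^{\ot L}\\
&\simarrow B(\rho_{m-1}^L\sigma_m^L\la_m)\ot C^{\ot L}\ot B_m^{\ot L}
\simarrow B(\mu_L)\ot B^{\ot L}.
\end{align*}
Here $\rho_{m-1}^L\sigma_m^L\la_m=\mu_L$ by Proposition \ref{prop:commute},
and the last map only reorders the finite crystals, using (F3). By Lemma
\ref{lem:core}(2) the composite equals $\Theta_L$.

For the first map we argue as in \cite{KMN1}. By Lemma \ref{lem:minimal}, an
exchange $B(\nu)\to B(\sigma_m\nu)\ot B_m$ sends $u_\nu$ to
$u_{\sigma_m\nu}\ot b$ with $\veps(b)=\sigma_m\nu$. On this element every
$\ft{i}$ acts on the second factor. Hence an element
$\ft{i_n}\cdots\ft{i_1}u_\nu$ of height $n>0$ is sent to one whose first
factor has height less than $n$. After $L$ such exchanges, $v$ has therefore
been replaced by a highest weight element. It remains one under the second
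map, by Lemma \ref{lem:minimal}, and the third map does not affect it.
\end{proof}

\subsection{Main theorem}
The reference path $\pb=\pb^{(\la_1,\dots,\la_m)}$ of \cite{OSS} is given by
$\pb(j)=\bb_j^{(1)}\ot\cdots\ot\bb_j^{(m)}$, where $\bb_j^{(r)}$ is the
minimal element of $B_r$ with
\begin{equation}\label{eq:ref}
\veps(\bb_j^{(r)})
=\sigma_1^{j-1}\cdots\sigma_{r-1}^{j-1}\sum_{s=r}^m\sigma_r^j\cdots\sigma_s^j\la_s
=\sum_{s=r}^m\sigma_r\cdots\sigma_s\,\rho_s^{j-1}\la_s.
\end{equation}
This weight is dominant of level $l_r$, and the second equality holds by
Proposition \ref{prop:commute}.

If $m\ge1$, the crystals $A_1,\dots,A_{m-1}$ and the weights
$\la_1,\dots,\la_{m-1}$ again satisfy our assumptions, with the same
$\sigma_r$. Let $\pb'=\pb^{(\la_1,\dots,\la_{m-1})}$ be the corresponding
sequence in $A$. It is given by \eqref{eq:ref} with the term $s=m$ omitted.

\begin{prop}\label{prop:ref}
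The sequence $\pb$ is a reference path in $B$. If $m\ge1$, then for all
$j\ge1$ we have $\veps(\pb(j))\ge\mu_j$ and
\begin{equation}\label{eq:ground}
\theta_j(\pb'(j)\ot u_{\mu_{j-1}})=u_{\mu_j}\ot\pb(j).
\end{equation}
\end{prop}

\begin{proof}
Applying $\sigma_r^{-1}$ to \eqref{eq:ref} gives
$\vphi(\bb_j^{(r)})=\rho_r^{j-1}\la_r+\veps(\bb_j^{(r+1)})$, where the last
term is absent for $r=m$. By \eqref{eq:tensor} it follows that
\[
\veps(\pb(j))=\veps(\bb_j^{(1)})=\sum_{s=1}^m\rho_s^j\la_s,\qquad
\vphi(\pb(j))=\sum_{s=1}^m\rho_s^{j-1}\la_s.
\]
These weights have level $l_1$, and $B$ has level at least $l_1$ by
\eqref{eq:tensor}. So $\pb$ is a reference path and $\veps(\pb(j))\ge\mu_j$.

In the computation of $\theta_j(\pb'(j)\ot u_{\mu_{j-1}})$, the highest weight
element arrives at $A_r$ with weight $\sigma_{r+1}\cdots\sigma_m\mu_{j-1}$. By
Lemma \ref{lem:minimal} the exchange keeps the $r$-th factor minimal and adds
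$\sigma_r\cdots\sigma_m\mu_{j-1}$ to its value of $\veps$. This is the term
$s=m$ of \eqref{eq:ref}, which proves \eqref{eq:ground}.
\end{proof}

\begin{theorem}\label{th:main}
Suppose $\rank\geh>2$. Let $B_1,\dots,B_m$ be perfect crystals satisfying
\textup{(A1)}, of levels $l_1\ge\dots\ge l_m\ge l_{m+1}=0$, and let
$\la_r\in(\Pcl^+)_{l_r-l_{r+1}}$. Then
\[
\Path(\pb^{(\la_1,\dots,\la_m)},B_1\ot\cdots\ot B_m)\simeq
B(\la_1)\ot\cdots\ot B(\la_m)
\]
as $P$-weighted crystals.
\end{theorem}

\begin{proof}
For $m=0$ both sides consist of one element of weight $0$. By induction on
$m$, it suffices to construct an isomorphism of $P$-weighted crystals
\[
\Phi\colon\Path(\pb',A)\ot B(\la_m)\longrightarrow\Path(\pb,B).
\]
Given $x=p'\ot v$, define $v_j\in B(\mu_j)$ and $p(j)\in B$ by
\[
v_0=v,\qquad \theta_j(p'(j)\ot v_{j-1})=v_j\ot p(j)\quad(j\ge1),
\]
and put $\Phi(x)=p$. By Lemma \ref{lem:stable}, $v_j=u_{\mu_j}$ for
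$j\ge\hgt v$. So \eqref{eq:ground} shows that $p\in\Path(\pb,B)$. Writing
$x|_L=p'|_L\ot v$, we also have
\begin{equation}\label{eq:Phi}
\Theta_L(x|_L)=u_{\mu_L}\ot\Phi(x)|_L\qquad\text{for all large $L$.}
\end{equation}

\emph{Bijectivity.} The map $\Phi$ is injective by \eqref{eq:Phi}. Given
$p\in\Path(\pb,B)$, choose $L$ with $p(j)=\pb(j)$ for $j>L$. Define
$x=p'\ot v$ by $x|_L=\Theta_L^{-1}(u_{\mu_L}\ot p|_L)$ and $p'(j)=\pb'(j)$ for
$j>L$. Then $\Phi(x)=p$ by \eqref{eq:ground}.

\emph{Crystal operators.} Let $p=\Phi(x)$, put $\Phi(0)=0$, and take $L$
large. By \eqref{eq:trunc} and the tensor product rule,
$(\ft{i}x)|_L=\ft{i}(x|_L)$. So \eqref{eq:Phi} gives
\[
u_{\mu_L}\ot\Phi(\ft{i}x)|_L=\ft{i}(u_{\mu_L}\ot p|_L)
=u_{\mu_L}\ot(\ft{i}p)|_L,
\]
where the last step uses $\veps(p|_L)\ge\veps(\pb(L))\ge\mu_L$. Thus the
bijection $\Phi$ commutes with every $\ft{i}$, and hence with every $\et{i}$.
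It therefore preserves $\veps$, $\vphi$ and $\wt=\vphi-\veps$.

\emph{The coefficient of $\delta$.} Apply Lemma \ref{lem:energy} to $\theta_j$
and $\theta_{j+1}$, and equate the values of $F$ at
\[
p'(j+1)\ot p'(j)\ot v_{j-1}\qquad\text{and}\qquad
\pb'(j+1)\ot\pb'(j)\ot u_{\mu_{j-1}}.
\]
In view of \eqref{eq:ground}, the result is
\[
E_j(p)-E_j(p')=d(v_{j-1})-2d(v_j)+d(v_{j+1}).
\]
Since $d(v_j)=0$ for large $j$, we obtain
\[
E(p)-E(p')=\sum_{j\ge1}j\bigl(d(v_{j-1})-2d(v_j)+d(v_{j+1})\bigr)=d(v).
\]
By \eqref{eq:wt v} and \eqref{eq:wt p}, this means $\wtb p=\wtb p'+\wtb v$.
\end{proof}

\end{document}
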